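\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\bW}{{\bf W}}
\newcommand{\bX}{{\bf X}}
\newcommand{\bY}{{\bf Y}}
\newcommand{\bV}{{\bf V}}
\newcommand{\bU}{{\bf U}}
\newcommand{\bx}{{\bf x}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\blambda}{\boldsymbol{\lambda}}
\newcommand{\bDelta}{\boldsymbol{\Delta}}
\newcommand{\Var}{\mathrm{Var}\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{{\cal F}}

\begin{document}

\begin{center}
{\Large\bf Multivariate normal approximation for size bias couplings
by one contraction step}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give an elementary proof of the multivariate size bias bound of
Goldstein and Rinott, Theorem \ref{main} below, with its original
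hypotheses and constants. The proof uses no Stein equation, no
interpolating path and no Gaussian integration by parts. Instead, we
consider the largest amount $M$ by which the bound fails on normalized
test functions. Taylor's formula, and the fact that a sum of independent
normal vectors is normal, give $M\le(1-\eps)M+o(\eps)$, and hence $M=0$.
\end{abstract}

\section{Introduction}

Size bias couplings give bounds in normal approximation for a wide range
of dependent counts, including those in which every summand depends on
every other. They were used in one dimension by Baldi, Rinott and Stein
(1989), and the multivariate bound is the main theorem of Goldstein and
Rinott (1996). Our purpose is to simplify the proof of that theorem.
Its statement involves the following notion.

\begin{definition}
Let $\bW=(W_1,\ldots,W_p)$ have nonnegative components, with means
$\lambda_i\in(0,\infty)$. A vector $\bW^i$ has the $\bW$-size biased
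distribution in coordinate $i$ if
\begin{equation}\label{size}
EW_iG(\bW)=\lambda_iEG(\bW^i)
\end{equation}
for every measurable $G$ which is nonnegative, or for which
$W_iG(\bW)$ is integrable.
\end{definition}

For a matrix $A$, write $\|A\|$ for the largest absolute value of an
entry. For a function $h$ on $R^p$, write $\|D^kh\|$ for the supremum of
the absolute values of its partial derivatives of order $k$, and put
$\Phi h=Eh({\bf Z})$, with ${\bf Z}$ standard normal in $R^p$.

\begin{thm}[Goldstein and Rinott (1996), Theorem 1.2]\label{main}
Suppose that $\bW\in R^p$ has nonnegative components, mean $\blambda$ and
invertible covariance matrix $\Sigma=(\sigma_{ij})$. For each $i$, let
$\bW^i$ be coupled to $\bW$ and satisfy (\ref{size}). If
$h:R^p\to R$ has bounded mixed partial derivatives up to order 3, then
\begin{align}
&|Eh(\Sigma^{-1/2}(\bW-\blambda))-\Phi h| \nonumber\\
&\quad\le\frac{p^2}{2}\|\Sigma^{-1/2}\|^2\|D^2h\|
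 \sum_{i,j=1}^p\lambda_i\sqrt{\Var E[W^i_j-W_j\,|\,\bW]} \label{bound}\\
&\qquad+\frac{p^3}{6}\|\Sigma^{-1/2}\|^3\|D^3h\|
 \sum_{i,j,k=1}^p\lambda_iE|(W^i_j-W_j)(W^i_k-W_k)|. \nonumber
\end{align}
\end{thm}

The proof has two parts. With $\bX=\bW-\blambda$, one first uses the
coupling to bound the expectation of
\[
Lf(\bx)=\sum_{i=1}^p x_i\,\partial_if(\bx)
 -\sum_{i,j=1}^p\sigma_{ij}\,\partial_{ij}f(\bx)
\]
at $\bX$. This is a short computation of Goldstein and Rinott, which we
give in full. The analytic work lies in the second part, the passage from
$ELf(\bX)$ to a normal approximation.

For this passage Goldstein and Rinott use the method of Barbour (1990) and
G\"otze (1991). They solve a partial differential equation by integrating
the Ornstein--Uhlenbeck semigroup, and estimate the derivatives of the
solution. The simplest earlier route known to us is that of R\"ollin
(2013, Lemma 2.1), whose result for Stein couplings can be specialized to
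give (\ref{bound}). It follows Slepian's path $\sqrt t\,\bX+\sqrt{1-t}\,\bY$,
where $\bY\sim N({\bf 0},\Sigma)$. One differentiates in $t$ under the
expectation, integrates by parts in $\bY$, applies the coupling at each
point of the path, and integrates the resulting errors over $t$.

Here these operations are replaced by one Taylor expansion and a supremum.
Shrink $\bX$ by the factor $1-\eps$, and add independent normal noise to
restore its covariance. This step preserves the law of $\bY$, and it
multiplies the $k$th derivatives of a test function $f$ by $(1-\eps)^k$.
To first order it changes $Ef(\bX)$ by $\eps ELf(\bX)$, where $L$ acts on
the test function itself. The constants in (\ref{bound}) are exactly those
for which the gain from the first effect pays for the second. It follows
that any excess over the bound is at most $1-\eps$ times itself, up to
$o(\eps)$. R\"ollin's argument is also short, and the saving is in what
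must be known and justified. No auxiliary solution or path is constructed,
nothing is differentiated under an expectation, and apart from its moments
the normal law enters only through its stability under sums.

The ingredients have a history. The step just described is an
Ornstein--Uhlenbeck transition, with generator $-L$, as in Barbour (1990).
The behavior of smooth test functions under scaling and translation is
the basis of the ideal metrics of Zolotarev (1976) and of the contraction
method; see Neininger and R\"uschendorf (2004), and Ott (2023) for the
central limit theorem. Bounding the distance to a fixed point by the
displacement in one step is Banach's estimate, which is familiar for
contracting Markov chains; see Ollivier (2009). Lemma \ref{key} below is
also known, being a consequence of the derivative bounds of Barbour and
G\"otze. Our contribution is its proof, in which contraction is applied to
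the excess over the bound, so that the different constants for the second
and third derivatives are obtained together. We have not found this
argument in the literature.

Section \ref{pf} contains the whole proof, and uses none of the results
just cited. The example in Section \ref{ex} shows that the constant $1/6$
cannot be lowered.

\section{Proofs}\label{pf}

Put $|\bu|=\sum_i|u_i|$. Let $\cF$ be the class of $C^2$ functions on
$R^p$ whose second partial derivatives are bounded and Lipschitz. For
$f\in\cF$, let $\|D^3f\|$ be the largest Lipschitz constant of the
$\partial_{ij}f$ with respect to $|\cdot|$. By the mean value theorem,
applied to one coordinate at a time, the function $h$ of Theorem
\ref{main} lies in $\cF$, and the two meanings of $\|D^3h\|$ agree.
For $f\in\cF$, Taylor's formula gives
\begin{align}
\Big|\partial_if(\bx+\bu)-\partial_if(\bx)
 -\sum_ju_j\partial_{ij}f(\bx)\Big|
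 &\le\tfrac12\|D^3f\|\,|\bu|^2, \label{T1}\\
\Big|f(\bx+\bu)-f(\bx)-\sum_iu_i\partial_if(\bx)
 -\tfrac12\sum_{i,j}u_iu_j\partial_{ij}f(\bx)\Big|
 &\le\tfrac16\|D^3f\|\,|\bu|^3. \label{T2}
\end{align}
As $f$ grows at most quadratically and its gradient at most linearly, all
the expectations involving $f$ below exist.

\begin{lemma}\label{key}
Let $\bX$ have mean zero, covariance $\Sigma$ and $E|\bX|^3<\infty$, and
let $\bY\sim N({\bf 0},\Sigma)$. If $a,b\in[0,\infty)$ satisfy
\begin{equation}\label{hyp}
ELf(\bX)\le a\|D^2f\|+b\|D^3f\|\quad\mbox{for all }f\in\cF,
\end{equation}
then
\[
|Ef(\bX)-Ef(\bY)|\le\frac a2\|D^2f\|+\frac b3\|D^3f\|
\quad\mbox{for all }f\in\cF.
\]
\end{lemma}

\noindent{\bf Proof:} Define the excess
\[
e(f)=Ef(\bX)-Ef(\bY)-\frac a2\|D^2f\|-\frac b3\|D^3f\|,
\]
and let $M$ be its supremum over
$\cF_1=\{f\in\cF:\|D^2f\|\le1,\ \|D^3f\|\le1\}$. The first two moments of
$\bX$ and $\bY$ agree, so (\ref{T2}) at $\bx={\bf 0}$ shows that
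$M<\infty$. Since $e(cf)=c\,e(f)$ for $c>0$, and $f$ may be replaced by
$-f$, it suffices to prove that $M\le0$.

Fix $f\in\cF_1$ and $0<\eps<1$. Put $s=1-\eps$, and let
$\bV\sim N({\bf 0},(1-s^2)\Sigma)$ be independent of $\bX$ and $\bY$.
For fixed $\bv$, the function $g(\bx)=f(s\bx+\bv)$ has
$\|D^kg\|=s^k\|D^kf\|$ for $k=2,3$. Hence $g/s\in\cF_1$ and
$e(g)\le sM$. Average this inequality over the law of $\bV$. As
$s\bY+\bV$ is distributed as $\bY$, we get
\begin{equation}\label{contract}
Ef(s\bX+\bV)-Ef(\bY)\le sM+\frac{as^2}{2}\|D^2f\|+\frac{bs^3}{3}\|D^3f\|.
\end{equation}

Next, $s\bX+\bV=\bX+\bU$, where $\bU=\bV-\eps\bX$ satisfies
$E|\bU|^3=O(\eps^{3/2})$ and
\[
E[U_i\,|\,\bX]=-\eps X_i,\qquad
E[U_iU_j\,|\,\bX]=2\eps\sigma_{ij}+\eps^2(X_iX_j-\sigma_{ij}).
\]
Thus (\ref{T2}), followed by (\ref{hyp}), gives
\begin{align}
Ef(\bX)-Ef(s\bX+\bV)&=\eps ELf(\bX)+O(\eps^{3/2})\nonumber\\
&\le\eps a\|D^2f\|+\eps b\|D^3f\|+O(\eps^{3/2}), \label{step}
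\end{align}
uniformly over $f\in\cF_1$.

Add (\ref{contract}) and (\ref{step}). Since $s^k/k+\eps=1/k+O(\eps^2)$
for $k=2,3$, the result is $e(f)\le sM+O(\eps^{3/2})$, again uniformly
over $\cF_1$. Taking the supremum yields $\eps M\le O(\eps^{3/2})$.
Divide by $\eps$ and let $\eps\to0$. $\square$

\medskip
\noindent{\bf Proof of Theorem \ref{main}:} Put $\bX=\bW-\blambda$,
$\bDelta^i=\bW^i-\bW$, and
\[
a=\sum_{i,j}\lambda_i\sqrt{\Var E[\Delta^i_j\,|\,\bW]},\qquad
b=\frac12\sum_i\lambda_iE|\bDelta^i|^2.
\]
The two sums in (\ref{bound}) are $a$ and $2b$. We may assume $b<\infty$,
for otherwise the bound is infinite unless $D^3h=0$, in which case its
left side vanishes. Then $a<\infty$, and $E|\bX|^3<\infty$ because
$EW_i^3=\lambda_iE(W_i+\Delta^i_i)^2$ by (\ref{size}).

For $G$ of at most linear growth, (\ref{size}) may be written
\[
EX_iG(\bX)=\lambda_iE[G(\bX+\bDelta^i)-G(\bX)].
\]
The choice $G(\bx)=x_j$ gives $\sigma_{ij}=\lambda_iE\Delta^i_j$. For
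$f\in\cF$, choose $G=\partial_if$, apply (\ref{T1}) and sum over $i$, to
obtain
\[
ELf(\bX)\le\sum_{i,j}\lambda_i
E\big[(\Delta^i_j-E\Delta^i_j)\,\partial_{ij}f(\bX)\big]+b\|D^3f\|.
\]
By conditioning on $\bW$ and the Cauchy--Schwarz inequality, the sum is at
most $a\|D^2f\|$. Hence (\ref{hyp}) holds.

Apply Lemma \ref{key} to $f(\bx)=h(\Sigma^{-1/2}\bx)$, for which
$Ef(\bY)=\Phi h$. The chain rule, and the inequality
$|\Sigma^{-1/2}\bu|\le p\|\Sigma^{-1/2}\|\,|\bu|$, show that $f\in\cF$ and
$\|D^kf\|\le p^k\|\Sigma^{-1/2}\|^k\|D^kh\|$ for $k=2,3$. This gives
(\ref{bound}). $\square$

\section{Example}\label{ex}

Let $p=1$ and let $W$ be Poisson with mean $\lambda$. Then $W^1=W+1$
satisfies (\ref{size}), and the right side of (\ref{bound}) is
$\|D^3h\|/(6\sqrt\lambda)$. Take $h_n(x)=n^2x-n^3\sin(x/n)$. Its first
three derivatives are bounded, $\|D^3h_n\|=1$, $|h_n(x)|\le|x|^3/6$, and
$h_n(x)\to x^3/6$. By dominated convergence the left side of (\ref{bound})
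tends to
\[
\frac{E(W-\lambda)^3}{6\lambda^{3/2}}=\frac1{6\sqrt\lambda}.
\]
So neither the constant $1/6$ in Theorem \ref{main} nor the constant $1/3$
in Lemma \ref{key} can be reduced.

\bigskip
\noindent{\Large\bf References}

\begin{enumerate}
\item[] Baldi, P., Rinott, Y. and Stein, C. (1989). {\sl A normal
approximation for the number of local maxima of a random function on a
graph}. In Probability, Statistics and Mathematics, Papers in Honor of
Samuel Karlin, Academic Press, 59--81.

\item[] Barbour, A. D. (1990). {\sl Stein's method for diffusion
approximations}. Probab. Theory Related Fields {\bf 84}, 297--322.

\item[] Goldstein, L. and Rinott, Y. (1996). {\sl Multivariate normal
approximations by Stein's method and size bias couplings}. J. Appl.
Probab. {\bf 33}, 1--17. arXiv:math/0510586.

\item[] G\"otze, F. (1991). {\sl On the rate of convergence in the
multivariate CLT}. Ann. Probab. {\bf 19}, 724--739.

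\item[] Neininger, R. and R\"uschendorf, L. (2004). {\sl A general limit
theorem for recursive algorithms and combinatorial structures}. Ann. Appl.
Probab. {\bf 14}, 378--418.

\item[] Ollivier, Y. (2009). {\sl Ricci curvature of Markov chains on
metric spaces}. J. Funct. Anal. {\bf 256}, 810--864.

\item[] Ott, S. (2023). {\sl A note on the renormalization group approach
to the Central Limit Theorem}. arXiv:2303.13905.

\item[] R\"ollin, A. (2013). {\sl Stein's method in high dimensions with
applications}. Ann. Inst. Henri Poincar\'e Probab. Stat. {\bf 49},
529--549. arXiv:1101.4454.

\item[] Zolotarev, V. M. (1976). {\sl Approximation of distributions of
sums of independent random variables with values in infinite-dimensional
spaces}. Theory Probab. Appl. {\bf 21}, 721--737.
\end{enumerate}

\end{document}
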